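\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\Gm}{\mathbb G_{\mr m}}
\newcommand{\Gml}{\mathbb G_{\mr{m,log}}}
\newcommand{\fl}{\mr{fl}}
\newcommand{\kfl}{\mr{kfl}}
\newcommand{\et}{\mr{\acute et}}
\newcommand{\ket}{\mr{k\acute et}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Kummer log flat and classical flat cohomology]{Comparison of the Kummer log flat topology with the classical flat topology in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
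\keywords{log schemes, Kummer log flat topology, higher direct images, root stacks}

\begin{document}

\begin{abstract}
We compute all higher direct images, from the Kummer log flat site to the classical flat site, of every commutative group scheme that is flat and locally of finite presentation over an arbitrary fs log scheme. Without flatness the higher direct images are still torsion, but the formula fails already in degree one. In degrees at least two we also treat sheaves that are representable only Kummer locally. For smooth coefficients we determine the difference between Kummer log flat and Kummer log \'etale cohomology, and for the logarithmic multiplicative group we show that the two agree.
\end{abstract}

\maketitle

\section*{Introduction}
This article takes up the comparison problem studied by Zhao in \cite{zha1,zha2}, whose notation we follow.

Let $X$ be an fs log scheme, not necessarily locally noetherian, and let
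$$\ep=\ep_{\fl}:(\mr{fs}/X)_{\kfl}\to(\mr{fs}/X)_{\fl}$$
be the natural map of sites. A group scheme over $X$ means a commutative group scheme over the underlying scheme, with the inverse image log structure. Put $\mc G:=(\Gml/\Gm)_{X_{\fl}}$.

Over a locally noetherian base, $R^1\ep_*G$ was computed by Kato for $G$ finite flat or smooth affine \cite[\S4]{kat}, and by Zhao for $G$ smooth \cite[Thm. 3.14]{zha1}. In \cite{zha2} Zhao proves that $R^i\ep_*G$ is torsion for $G$ smooth and $i>0$. He also describes $R^2\ep_*G$ for smooth affine groups with connected fibers, finite flat groups, and extensions of abelian schemes by tori. The computations in all degrees that we know of concern certain locally constant groups \cite{zha3}, or the Kummer log \'etale topology \cite{k-n,zha1}.

Our first result removes all hypotheses from the torsion theorem.

\begin{thm}[See also Theorem \ref{torsion}]\label{A}
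For every group scheme $G$ over $X$ and every $i>0$, the sheaf $R^i\ep_*G$ is torsion.
\end{thm}

For a prime $l$, let $j_l:X[1/l]\hookrightarrow X$ be the inclusion. For a group scheme $G$ and $i\geq1$, put
$$G\langle-i\rangle:=\bigoplus_{l}j_{l!}\varinjlim_a\mc Hom_{X[1/l]}(\mu_{l^a}^{\otimes i},G)=\bigoplus_l j_{l!}\varinjlim_aG[l^a](-i).$$
The main result is the following.

\begin{thm}[See also Theorems \ref{main} and \ref{special}]\label{B}
Let $G$ be flat and locally of finite presentation over $X$. There are canonical isomorphisms
$$R^1\ep_*G\cong\varinjlim_n\mc Hom(\mu_n,G)\otimes\mc G$$
and, for every $i\geq2$,
$$R^i\ep_*G\cong\Big(G\langle-i\rangle\otimes\bigwedge^i\mc G\Big)\oplus\Big(G\otimes(\Q/\Z)\langle1-i\rangle\otimes\bigwedge^{i-1}\mc G\Big).$$
The second summand is zero if the geometric fibers of $G$ have torsion component groups, for instance if $G$ is of finite type.
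\end{thm}

For $i=2$ this contains the three descriptions of \cite{zha2}. Flatness cannot be dropped: Proposition \ref{nonflat} gives a finite group scheme for which the first formula is false. For non-flat groups in degrees $i\geq2$ we prove only Theorem \ref{A}.

We deduce the second formula from a result on more general coefficients. Call an abelian sheaf on $(\mr{fs}/X)_{\kfl}$ \emph{admissible} if, on the members of some Kummer log flat cover of $X$, it is represented by flat group schemes locally of finite presentation. Kato's log finite flat group schemes are examples.

\begin{thm}[See also Theorem \ref{twisted}]\label{C}
Let $G$ be admissible, let $t$ be a geometric point of some $T\in(\mr{fs}/X)$, and let $i\geq2$. Then
$$(R^i\ep_*G)_t\cong H^i(I_t,G_{\tilde t}),$$
where $I_t$ is the log inertia group and $G_{\tilde t}$ is the group of geometric points of the fiber of $G$. In particular, this stalk has no $p$-torsion if $t$ has characteristic $p>0$.
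\end{thm}

By a theorem of Grothendieck, classical flat and \'etale cohomology agree for smooth coefficients. Its logarithmic analogue has one correction term.

\begin{thm}[See also Theorem \ref{ket}]\label{D}
For $G$ smooth there is an explicit sheaf $\Delta_G$ on $X_{\et}$, with zero stalks in characteristic zero, and a long exact sequence
$$\cdots\to H^i_{\ket}(X,G)\to H^i_{\kfl}(X,G)\to H^{i-1}_{\et}(X,\Delta_G)\to H^{i+1}_{\ket}(X,G)\to\cdots.$$
Moreover $H^i_{\ket}(X,\Gml)\cong H^i_{\kfl}(X,\Gml)$ for all $i$.
\end{thm}

As in \cite{kat,zha1,zha2}, we pass to the standard Kummer covers and then to the closed point. The first step is a cohomological form of the comparison with root stacks due to Talpo and Vistoli \cite[Thm. 6.16]{t-v}. For the second step we prove an equivariant Hensel lemma for higher Artin stacks, and combine it with a theorem of To\"en \cite{toe}. Hensel lemmas of this kind for ordinary algebraic stacks are due to Alper, Hall and Rydh \cite{ahr}. Related results for $\Gm$ on tame stacks are due to Achenjang \cite{ach}. At the closed point, a d\'evissage by Frobenius kernels leaves only $\alpha_p$ and $\mu_p$. We treat $\mu_p$ by differential forms, in the spirit of the computation of the Hodge cohomology of $B\mu_p$ in \cite{abm}.

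Section \ref{sec3} contains examples, one of which settles negatively the surjectivity question at the end of \cite{zha2} for tori.

\section{Torsion of the higher direct images}\label{sec1}
Group schemes and $\Gml$ are Kummer log flat sheaves by \cite[Thms. 3.1, 3.2]{kat}. The aim of this section is the following theorem.

\begin{thm}\label{torsion}
Let $X$ be an fs log scheme and $G$ any group scheme over $X$. Then $R^i\ep_*G$ is torsion for $i>0$.
\end{thm}

Let $T\in(\mr{fs}/X)$ be affine, with a chart $P\to M_T$ by a sharp fs monoid. Put
$$L:=P^{\mr{gp}},\qquad T_n:=T\otimes_{\Z[P]}\Z[\tfrac1nP],\qquad H_n:=\Spec\Z[\tfrac1nL/L].$$
The \v Cech nerve of the Kummer log flat cover $T_n\to T$ has terms $T_n^{(d)}=T_n\times H_n^d$, and its face maps are strict. Its underlying simplicial scheme is the \v Cech nerve of $T_n\to\mc T_n:=[T_n/H_n]$. We write $H^i_{\fl}(\mc T_n,F)$ for the classical flat cohomology of $T_n^{(\bullet)}$. Limits over $n$ are taken with respect to divisibility.

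\begin{lem}\label{root}
For every abelian sheaf $F$ on $(\mr{fs}/X)_{\kfl}$, we have
$$\varinjlim_nH^i_{\fl}(\mc T_n,F)\cong H^i_{\kfl}(T,F).$$
\end{lem}
\begin{proof}
For every $n$, the right side is the Kummer log flat cohomology of $T_n^{(\bullet)}$. By the simplicial and the Leray spectral sequences, it is enough to show that $\varinjlim_nH^s_{\fl}(T_n^{(d)},F')=0$ for $F'=R^q\ep_*F$, $q>0$ and $s,d\geq0$.

Let $V$ be affine and strict over $T_n$. By \cite[Props. 2.5, 2.7]{kat}, any Kummer log flat cover of $V$ has a refinement that becomes a classical flat cover over $V\times_{T_n}T_{nm}$ for some $m$. Every section of $F'$ over $V$ vanishes on a Kummer log flat cover, hence on some $V\times_{T_n}T_{nm}$.

A class in $H^s_{\fl}(T_n^{(d)},F')$ is represented by a section of $F'$ over the $s$-th term $V$ of a classical flat hypercover with affine terms. So the class dies on some $T_n^{(d)}\times_{T_n}T_{nm}$, and therefore on $T_{nm}^{(d)}$.
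\end{proof}

\begin{lem}\label{trace}
Let $Y\to\mc Y$ be a finite locally free morphism of degree $e\geq1$ from a scheme to an algebraic stack, both over the underlying scheme of $X$. Let $Y^{(\bullet)}$ be its \v Cech nerve. For any group scheme $G$, the cohomology of $G(Y^{(\bullet)})$ in positive degrees is killed by $e$.
\end{lem}
\begin{proof}
We use Deligne's trace \cite[XVII, \S6.3]{sga4}. Let $Z'\to Z$ be a finite locally free map of schemes of degree $e$, and let $g\in G(Z')$. The symmetric map $(z_j)\mapsto\sum_jg(z_j)$ factors through $\mr{Sym}^e_ZZ'$. Its pullback along the canonical section $Z\to\mr{Sym}^e_ZZ'$ is $\mr{Tr}(g)$. The trace is additive, commutes with base change, and is multiplication by $e$ on $G(Z)$.

Let $h$ be the trace along the face map $\partial_0$. Then $h\partial_0^*=e$ and $h\partial_j^*=\partial_{j-1}^*h$ for $j\geq1$. Hence $hd+dh=e$ in positive degrees.
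\end{proof}

We fix some notation for the rest of the article. Let $\mc H^i(F)$ be the sheaf associated to $U\mapsto H^i_{\kfl}(U,F)$ for the classical \'etale topology on $(\mr{fs}/X)$. Its classical flat sheafification is $R^i\ep_*F$. The stalk of a sheaf at a geometric point $t$ of $T\in(\mr{fs}/X)$ is the limit over the strict \'etale neighborhoods $U$ of $t$.

Let $S=\Spec R$ be the strict localization of $T$ at $t$. Let $k$ be its residue field, $\bar k$ an algebraic closure, and $p\geq0$ the characteristic. For $p=0$, ``prime to $p$'' is no condition. After replacing $T$ by an affine \'etale neighborhood, we choose a chart with $P\cong(M_T/\mc O_T^\times)_t$. The log inertia group is
$$I_t:=\varprojlim_nH_n(\bar k)=\Hom(L,\widehat\Z'(1)),\qquad\widehat\Z'(1)=\prod_{l\neq p}\Z_l(1).$$

\begin{proof}[Proof of Theorem \ref{torsion}]
For a finite and finitely presented $S$-scheme $Z$, choose models $Z_U$ and put $h^q(Z):=\varinjlim_UH^q_{\fl}(Z_U,G)$. We show by induction on $q>0$ that all these groups are torsion.

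We may assume that $Z$ is local. A class $c\in h^q(Z)$ is killed by a flat cover. As $Z$ is henselian, this cover is refined by a finite locally free cover $Z'\to Z$ \cite[17.16.2, 18.5.11]{ega}, and the refinement spreads out to some $U$. Consider the limit of the descent spectral sequences,
$$E_1^{d,j}=h^j(Z'^{(d)})\Rightarrow h^{d+j}(Z).$$
The image of $c$ in $E_1^{0,q}$ is zero. The rows $0<j<q$ are torsion by induction, and $E_2^{q,0}$ is torsion by Lemma \ref{trace}. So $c$ is torsion.

Now consider $E_1^{d,j}=h^j(S_n^{(d)})\Rightarrow\varinjlim_UH^{d+j}_{\fl}(\mc U_n,G)$. The rows $j>0$ are torsion by the above. For $d>0$ the group $E_2^{d,0}$ is torsion by Lemma \ref{trace}, applied to the $H_n$-torsors $U_n\to\mc U_n$. By Lemma \ref{root}, $\mc H^i(G)_t$ is torsion for $i>0$. Hence $\mc H^i(G)$ and $R^i\ep_*G$ are torsion.
\end{proof}

\section{The higher direct images in all degrees}\label{sec2}

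\subsection{Reduction to the closed point}
In this subsection a stack is a sheaf of $\infty$-groupoids on the classical flat site. We call algebraic spaces $0$-Artin. A stack is $d$-Artin if its diagonal is relatively $(d-1)$-Artin and it receives a smooth surjection from a scheme. It is Artin if it is $d$-Artin for some $d$. The one deep fact that we need is due to To\"en \cite[Introduction and Thm. 2.1]{toe}:
\begin{quote}
If a commutative group algebraic space $G$ is flat and locally of finite presentation over a scheme, then the Eilenberg--MacLane stack $K(G,i)$ is a smooth Artin stack for every $i\geq1$.
\end{quote}
Recall that $H^i_{\fl}(-,G)$ is the group of homotopy classes of sections of $K(G,i)$.

\begin{lem}\label{weil}
Let $f:Z'\to Z$ be a finite locally free map of schemes, and $V$ a $d$-Artin stack over $Z'$. Then the Weil restriction $f_*V$ is $d$-Artin. It is smooth (resp. smooth and surjective) over $Z$ if $V$ is so over $Z'$. The same assertions hold for relatively $d$-Artin morphisms.
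\end{lem}
\begin{proof}
For each $d$ the relative assertions follow from the absolute ones, since $f_*$ commutes with base change and fiber products.

For $d=0$, representability is \cite[Tag 05YF]{stacks}, and smoothness follows from the infinitesimal criterion. Surjectivity holds because a smooth surjection onto a finite scheme over a separably closed field has a section. For $d>0$, apply the relative assertions for $d-1$ to the diagonal of $V$ and to a smooth surjection from a scheme onto $V$.
\end{proof}

Let $B$ be a strictly henselian local ring with residue field $k$. Suppose that $B$ is graded by a finite abelian group $\Lambda$, and that $B_\chi$ lies in the maximal ideal for $\chi\neq0$. Put
$$H=\Spec\Z[\Lambda],\qquad Y=\Spec B,\qquad\mc Y=[Y/H],\qquad\mc Y_0=BH_k\subset\mc Y.$$
The projection $\pi:Y\to\mc Y$ is finite locally free, and $\pi^{-1}(\mc Y_0)=\Spec k$.

\begin{prop}\label{hensel}
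Let $\mc W$ be a stack over $\mc Y$ such that $\pi^*\mc W$ is a smooth Artin stack over $Y$. Then every section $s_0$ of $\mc W$ over $\mc Y_0$ extends to $\mc Y$.
\end{prop}
\begin{proof}
Say $\pi^*\mc W$ is $d$-Artin, and let $w$ be its $k$-point defined by $s_0$. Since $k$ is separably closed, there is a smooth map $U\to\pi^*\mc W$ from an affine scheme, together with a lift $u\in U(k)$ of $w$. Put
$$\mc W':=\mc W\times_{\pi_*\pi^*\mc W}\pi_*U.$$
By adjunction $(s_0,u)$ is a section of $\mc W'$ over $\mc Y_0$, and it suffices to extend this section.

The functor $\pi^*\pi_*$ is pullback along the action $H\times Y\to Y$, followed by Weil restriction along the projection. So $\pi^*\pi_*U$ is affine, and $\pi^*\mc W'\to\pi^*\mc W$ is smooth by Lemma \ref{weil}. The map $\pi^*\mc W\to\pi^*\pi_*\pi^*\mc W$ of $d$-Artin stacks has a retraction, the counit. It is therefore a base change of the diagonal of the counit. Hence it is relatively $(d-1)$-Artin if $d>0$, and a monomorphism if $d=0$. The same holds for its base change $\pi^*\mc W'\to\pi^*\pi_*U$.

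After $d+1$ such replacements, we may thus assume that $W:=\pi^*\mc W$ is a smooth algebraic space over $Y$ with an $H$-equivariant monomorphism to an affine $Y$-scheme $\Spec D$. We need an equivariant section of $W\to Y$ through the fixed point $w$.

The ideal of $w$ in $D$ is homogeneous. It surjects onto the cotangent space of the fiber $W_k$ at $w$, because a monomorphism is injective on tangent vectors. Choose homogeneous elements $f_1,\dots,f_e$ of this ideal that map to a basis. Their zero locus $Z\subset W$ is $H$-stable, and is \'etale over $Y$ on an open subspace $Z^\circ$ containing $w$. As $B$ is strictly henselian, there is a section $z:Y\to Z^\circ$ through $w$.

The maps $(h,y)\mapsto hz(y)$ and $(h,y)\mapsto z(hy)$ from $H\times Y$ to $Z$ both lift the action map to $Y$. Both equal $w$ on $H\times\Spec k$, which contains all closed points of $H\times Y$. So both factor through $Z^\circ$, and their equalizer is an open subscheme containing all closed points. Hence $z$ is equivariant.
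\end{proof}

\begin{cor}\label{rigid}
Let $G$ be a commutative group algebraic space over $\mc Y$, flat and locally of finite presentation.
\begin{enumerate}[(1)]
\item The map $H^i_{\fl}(\mc Y,G)\to H^i_{\fl}(\mc Y_0,G)$ is surjective for $i=1$ and bijective for $i\geq2$.
\item Suppose that $R:=B_0$ is strictly henselian and that $G$ comes from a flat $R$-group scheme locally of finite presentation. Then both maps
$$\Hom_R(H,G)\to H^1_{\fl}(\mc Y,G)/\mr{im}\,H^1_{\fl}(R,G)\to\Hom_k(H,G)$$
are bijective. Here the first map pushes out the $H$-torsor $\pi$, and the second records the action of the stabilizer at the closed point.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Surjectivity is Proposition \ref{hensel} for $K(G,i)$. For $i\geq2$ and $c\in H^i_{\fl}(\mc Y,G)$, consider the stack $\mc Y\times_{c,K(G,i),0}\mc Y$ of trivializations of $c$. Its pullback to $Y$ is Artin, and is smooth because it is flat locally $K(G,i-1)$. Proposition \ref{hensel} for this stack gives injectivity.

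(2) The Leray spectral sequence of $BH_k\to\Spec k$, which has a section, gives
$$H^1_{\fl}(BH_k,G)=H^1_{\fl}(k,G)\oplus\Hom_k(H,G),$$
and likewise over $R$. So if $c:\mc Y\to BG$ is killed by the second map, then $c|_{\mc Y_0}$ comes from a $k$-point of $BG$. Lift this point to an affine scheme $U$ smooth over $BG$. By Proposition \ref{hensel} for $\mc Y\times_{BG}U$, the map $c$ lifts to $\mc Y\to U$. As $U$ is affine, the lift factors through $\Spec R$. Thus the second map is injective.

For $R$ itself with the trivial grading, the second map is the restriction $\Hom_R(H,G)\to\Hom_k(H,G)$. This restriction is therefore injective, and it is surjective by (1). For general $B$ it is the composite of the two maps, so both are bijective.
\end{proof}

For trivial $H$ and excellent $B$, part (1) is in \cite{toe}. For smooth groups and the standard covers of a noetherian base, it corresponds to \cite[Cor. 1.4]{zha2}.

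\subsection{The case of a log point}
In this subsection all groups and classifying stacks are over the separably closed field $k$.

\begin{lem}\label{mu}
Suppose $p>0$, and let $H$ be finite diagonalizable with character group $\Lambda$. Then $H^2_{\fl}(BH,\mu_p)=\Lambda/p\Lambda$ naturally in $H$, and $H^i_{\fl}(BH,\mu_p)=0$ for $i\geq3$.
\end{lem}
\begin{proof}
Let $A$ be a smooth $\F_p$-algebra. Write $\Omega_A$ for its $1$-forms over $\F_p$, $Z\Omega_A$ for the closed ones, and $C$ for the Cartier operator. The sequence
\begin{equation}\label{cartier}
0\to A/A^p\xrightarrow{d}Z\Omega_A\xrightarrow{C}\Omega_A\to0
\end{equation}
is exact. Moreover $R\Gamma_{\fl}(A,\mu_p)$ is functorially computed by the complex
$$Z\Omega_A\xrightarrow{C-1}\Omega_A$$
in degrees $1$ and $2$, by the Kummer sequence and \cite[III, Prop. 4.14]{mil}. Both facts pass to filtered colimits, so they hold for smooth $k$-algebras.

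Choose an isogeny of split tori $D\to D'$ with kernel $H$, so that $BH=[D'/D]$. The \v Cech nerve of $D'\to BH$ is a simplicial torus $\Spec A^\bullet$, with $A^\bullet=k[E^\bullet]$ for a cosimplicial lattice $E^\bullet$. The normalization of $E^\bullet$ is the complex $X^*(D')\to X^*(D)$ in degrees $0$ and $1$, whose cokernel is $\Lambda$.

As $H$ is linearly reductive, $k\to A^\bullet$ is a quasi-isomorphism. Frobenius is injective on both, so $k/k^p\to A^\bullet/(A^\bullet)^p$ is one too. By means of $d\log$ we have
$$\Omega_{A^\bullet}=A^\bullet\otimes_k\big(\Omega_k\oplus(k\otimes E^\bullet)\big).$$
The Eilenberg--Zilber theorem now shows that $\Omega_k\oplus(k\otimes E^\bullet)\to\Omega_{A^\bullet}$ is a quasi-isomorphism. Since $C(a^p\,d\log x)=a\,d\log x$, the sequence (\ref{cartier}) shows that
$$Z\Omega_k\oplus(k\otimes E^\bullet)\to Z\Omega_{A^\bullet},\qquad a\otimes x\mapsto a^p\,d\log x,$$
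is also a quasi-isomorphism.

On the summands $k\otimes E^\bullet$, the map $C-1$ becomes $a\otimes x\mapsto(a-a^p)\otimes x$. This map is surjective with kernel $E^\bullet/p$. Therefore
$$R\Gamma_{\fl}(BH,\mu_p)\cong R\Gamma_{\fl}(k,\mu_p)\oplus(E^\bullet/p)[-1].$$
We have $H^i_{\fl}(k,\mu_p)=0$ for $i\geq2$. So $H^i_{\fl}(BH,\mu_p)$ vanishes for $i\geq3$, and has the order of $\Lambda/p\Lambda$ for $i=2$. The natural Kummer injection $\Lambda/p\Lambda=\mr{Pic}(BH)/p\to H^2_{\fl}(BH,\mu_p)$ is thus bijective.
\end{proof}

Below, an action of $H_{n_0}$ on a group scheme is an action by group automorphisms. It defines a sheaf on $BH_n$ for every multiple $n$ of $n_0$.

\begin{lem}\label{infinitesimal}
Suppose $p>0$, and let $N$ be a finite infinitesimal commutative group scheme with an action of $H_{n_0}$. Then $\varinjlim_nH^i_{\fl}(BH_n,N)=0$ for $i\geq2$.
\end{lem}
\begin{proof}
Write $n=mp^a$ with $p\nmid m$, so that $H_n=H_m\times H_{p^a}$. The map $BH_{p^a}\to BH_n$ is a Galois cover of degree prime to $p$, and $N$ is killed by a power of $p$. So pullback is injective on cohomology, and it is enough to prove $\varinjlim_aH^i_{\fl}(BH_{p^a},N)=0$. We may thus assume that $n_0$ is a power of $p$.

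By induction on the order of $N$, it suffices to find in any $N\neq0$ a nonzero stable subgroup for which this vanishing holds. The $p$-Lie algebra $\mathfrak n$ of $N$ is graded by the character group of $H_{n_0}$, which is a finite $p$-group. Its $p$-operation maps $\mathfrak n_\chi$ into $\mathfrak n_{p\chi}$. Graded $p$-subalgebras correspond to stable subgroups of height at most one \cite[VII$_{\mr A}$, \S7]{sga3}.

Suppose that the $p$-operation kills a nonzero homogeneous vector. This vector gives a stable subgroup $\alpha_p$, on which the action is by a character. On $BH_{p^a}$ this subgroup is the kernel of the Frobenius epimorphism $\mc L\to\mc L^{\otimes p}$ for a line bundle $\mc L$. Line bundles on $BH_{p^a}$ have no higher cohomology, so the subgroup has none in degrees $\geq2$.

Otherwise, the iterates of a nonzero homogeneous vector under the $p$-operation are nonzero, and they eventually lie in $\mathfrak n_0$. The spans of the iterated images of $\mathfrak n_0$ then decrease to a subspace $V\neq0$ on which the linearized $p$-operation is bijective. As $k$ is separably closed, $V$ has a basis of vectors with $v^{[p]}=v$. Such a vector gives a subgroup $\mu_p$ with trivial action. Lemma \ref{mu} gives the vanishing for this subgroup, because $\varinjlim_ap^{-a}L/L$ is $p$-divisible.
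\end{proof}

\begin{prop}\label{field}
Let $G$ be a commutative group scheme locally of finite type over $k$, with an action of $H_{n_0}$. Restriction along the maps $B(H_n(\bar k))_{\bar k}\to BH_n$ induces, for $i\geq2$, an isomorphism
$$\varinjlim_nH^i_{\fl}(BH_n,G)\xrightarrow{\cong}H^i(I_t,G(\bar k)).$$
\end{prop}
\begin{proof}
If $p=0$, then $k=\bar k$ and $H_n$ is constant, and the claim is clear. Suppose $p>0$. Let $N_j$ be the kernel of the $j$-th relative Frobenius of $G$. It is a stable finite infinitesimal subgroup. The quotient $G_j:=G/N_j$ is smooth for large $j$ \cite[VII$_{\mr A}$, 8.3]{sga3}, and $G_j(\bar k)=G(\bar k)$.

We claim that, for every finite local $k$-algebra $A$ with residue field $k$,
\begin{equation}\label{perf}
\varinjlim_jG_j(A)\xrightarrow{\cong}G(\bar k).
\end{equation}
Note that a point of $G$ with values in an artinian ring lies in some $N_j$ if it is trivial on the residue fields.

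Any $x\in G(\bar k)$ is defined over a finite purely inseparable extension $k'$ of $k$. Its two pullbacks to $k'\otimes_kk'$ differ by a point of some $N_j$, so $x$ descends to $G_j(k)$. This proves surjectivity. Next let $x\in G_j(A)$ be trivial on $k$. It lifts to $G(A')$ for some finite faithfully flat $A$-algebra $A'$. The lift is trivial on the residue fields, so it lies in some $N_{j'}$, and $x$ dies in $G_{j'}(A)$. This proves (\ref{perf}).

The scheme $H_n^d$ is a disjoint union of such schemes $\Spec A$, indexed by $H_n(\bar k)^d$. Smooth groups have no higher flat cohomology on it. So for large $j$ the complex $G_j(H_n^\bullet)$ computes $R\Gamma_{\fl}(BH_n,G_j)$. By (\ref{perf}), the limit of these complexes over $j$ is the standard cochain complex of $H_n(\bar k)$ with values in $G(\bar k)$. We obtain a distinguished triangle
$$\varinjlim_{j,n}R\Gamma_{\fl}(BH_n,N_j)\to\varinjlim_nR\Gamma_{\fl}(BH_n,G)\to R\Gamma(I_t,G(\bar k)).$$
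By Lemma \ref{infinitesimal}, its first term has no cohomology in degrees $\geq2$.
\end{proof}

\subsection{The case of admissible sheaves}
We return to the notation of Section \ref{sec1}. The ring of $S_n$ is finite over $R$ and graded by $\frac1nL/L$. Its degree zero part is $R$, since $P$ is saturated. The $n$-th power of any nontrivial monomial lies in the maximal ideal of $R$. So this ring is strictly henselian local with residue field $k$, and Corollary \ref{rigid} applies to $\mc Y=\mc S_n:=[S_n/H_n]$.

Let $G$ be admissible. By the refinement property used in Lemma \ref{root}, there is an $n_0$ such that $G$ is represented by a flat group scheme locally of finite presentation on a classical flat cover of $T_{n_0}$. Hence $G$ defines a group algebraic space over $\mc T_{n_0}$, whose pullbacks represent $G$ on $\mc T_n$ for $n_0\mid n$. Flat cohomology with coefficients locally of finite presentation commutes with limits of affine schemes. So Lemma \ref{root} gives
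\begin{equation}\label{stalk}
\mc H^i(G)_t=\varinjlim_nH^i_{\fl}(\mc S_n,G).
\end{equation}
The fiber $G_k$ at the closed point of $S_{n_0}$ becomes a group scheme over a finite extension of $k$. It is thus separated, and so it is a scheme \cite[Tag 0B8G]{stacks}. It carries an action of $H_{n_0}$. We put $G_{\tilde t}:=G_k(\bar k)$, a discrete $I_t$-module.

Say that a sheaf $F$ on $(\mr{fs}/X)_{\et}$ is \emph{of \'etale type} if $f^{-1}(F|_{T_{\et}})\to F|_{T'_{\et}}$ is an isomorphism for every strict map $f:T'\to T$. Such an $F$ is a classical flat sheaf, and its flat and \'etale cohomology agree; see \cite[Tag 0DDU]{stacks} and the section containing it.

\begin{thm}\label{twisted}
Let $G$ be admissible and $i\geq2$. Then $\mc H^i(G)=R^i\ep_*G$, this sheaf is of \'etale type, and its stalk at $t$ is $H^i(I_t,G_{\tilde t})$.
\end{thm}
\begin{proof}
By (\ref{stalk}), Corollary \ref{rigid} (1) and Proposition \ref{field}, we have
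$$\mc H^i(G)_t=\varinjlim_nH^i_{\fl}(BH_{n,k},G_k)=H^i(I_t,G_{\tilde t}).$$
These identifications are restriction maps, so they are compatible with strict base change.

Let $\bar k\subset\bar k'$ be an extension of algebraically closed fields. The quotient $Q=G_k(\bar k')/G_k(\bar k)$ does not change if we replace $G_{\bar k}$ by its reduced identity component. On that group, multiplication by a prime $l\neq p$ is an \'etale isogeny. Hence $Q$ is uniquely $l$-divisible for all $l\neq p$, and $H^j(I_t,Q)=0$ for $j>0$. So the stalks of $\mc H^i(G)$ are unchanged by strict base change. Thus $\mc H^i(G)$ is of \'etale type, and it equals its flat sheafification $R^i\ep_*G$.
\end{proof}

\subsection{The case of flat group schemes}
\begin{lem}\label{group}
Let $A$ be an abelian group with trivial $I_t$-action.
\begin{enumerate}[(1)]
\item For $i\geq1$, cup product gives an isomorphism
$$\varinjlim_{n\text{ prime to }p}\Hom(\mu_n(\bar k)^{\otimes i},A)\otimes\bigwedge^iL\cong H^i(I_t,A_{\mr{tor}}).$$
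\item For $i\geq2$ we have $H^{i-1}(I_t,\Q/\Z)\cong H^i(I_t,\Z)$, and the natural map
$$H^i(I_t,A_{\mr{tor}})\oplus\big(A\otimes H^i(I_t,\Z)\big)\to H^i(I_t,A)$$
is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
All the functors of $A$ here are additive and commute with filtered colimits, so we may take $A$ cyclic. Part (1) is then the usual description of $H^*(I_t,\Z/m\Z)$ as an exterior algebra on $H^1$. The first assertion of (2) holds because $\Q$ has no higher cohomology. Together with (1), it shows that $H^i(I_t,\Z)$ is divisible. So the second summand vanishes for finite $A$, while the first vanishes for $A=\Z$. In both cases the claim is clear.
\end{proof}

The Kummer sequence $0\to\mu_n\to\Gml\xrightarrow{n}\Gml\to0$ is exact on $(\mr{fs}/X)_{\kfl}$ \cite[\S4]{kat}. Let $\delta_n:\Gml(T)\to H^1_{\kfl}(T,\mu_n)$ be its boundary map.

\begin{thm}\label{main}
Let $X$ be an fs log scheme, and $G$ a group scheme that is flat and locally of finite presentation over $X$. Then $R^i\ep_*G$ is of \'etale type for $i\geq1$, and there are canonical isomorphisms
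\begin{enumerate}[(1)]
\item $\varinjlim_n\mc Hom(\mu_n,G)\otimes\mc G\cong R^1\ep_*G$;
\item $\big(G\langle-i\rangle\otimes\bigwedge^i\mc G\big)\oplus\big(G\otimes(\Q/\Z)\langle1-i\rangle\otimes\bigwedge^{i-1}\mc G\big)\cong R^i\ep_*G$ for $i\geq2$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\overline{\mc H}^1$ be the quotient of the \'etale sheaf $\mc H^1(G)$ by the classes of classical flat torsors. Its flat sheafification is still $R^1\ep_*G$. The class $\delta_n(a)$ is classical when $a$ is a unit. So $h\otimes a\mapsto h_*\delta_n(a)$ defines a map of \'etale sheaves
$$\varinjlim_n\mc Hom(\mu_n,G)\otimes\mc G\to\overline{\mc H}^1.$$
We have $\Hom_R(\mu_n,G)\otimes L=\Hom_R(H_n,G)$. For $a\in L$, the torsor of $n$-th roots of $a$ is the pushout of the $H_n$-torsor $S_n$ along the character $a/n$. So by (\ref{stalk}) our map is, on stalks, the limit over $n$ of the first map of Corollary \ref{rigid} (2). It is therefore an isomorphism, and sheafifying gives (1).

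By the same corollary, the stalk of $\mc Hom(\mu_n,G)$ at $t$ is $\Hom_k(\mu_n,G)$. This group is invariant under extensions of separably closed fields. For $n$ prime to $p$ this holds because $G_k[n]$ is \'etale. For $n=p^a$, every homomorphism lands in the Frobenius kernel $N_a$, and Cartier duality identifies the group with $\Hom(\pi_0(N_a^\vee),\Z/p^a\Z)$. Hence $\mc Hom(\mu_n,G)$ is of \'etale type. So is $\mc G$, and therefore so is $R^1\ep_*G$.

(2) We first check that the left side is of \'etale type. Suppose that $n$ is invertible on the base. On a geometric fiber of $G$, multiplication by $n$ induces an endomorphism of the complete local ring at the identity. It is bijective on the cotangent space, hence surjective, hence an automorphism of this noetherian ring. By translation and the fiber criterion \cite[17.8.2]{ega}, the map $n:G\to G$ is \'etale. So $G[n]$ is \'etale, $nG$ is an open subgroup, and $G/nG$ is an \'etale algebraic space. The left side is built from these sheaves and from $\mc G$ by twists, colimits, tensor products, exterior powers and extensions by zero. It is thus of \'etale type. So is the right side, by Theorem \ref{twisted}.

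Let $\bar t$ be the log point $\Spec\bar k$, strict over $T$. The stalk at $t$ of a sheaf of \'etale type is its value on $\bar t$. Evaluation on $\bar t$ commutes with flat sheafification, since every classical flat cover of $\bar t$ has a section. The identification
\begin{equation}\label{point}
(R^i\ep_*G)(\bar t)=H^i(I_t,G(\bar k))
\end{equation}
is a restriction map, which is defined in all degrees and is compatible with cup products and boundary maps. For $n$ prime to $p$, restriction sends $\delta_n(a)$ to the character $I_t\to\mu_n(\bar k)$ defined by the image of $a$ in $L$.

Over $X[1/l]$, for $n$ a power of $l$ and $h:\mu_n^{\otimes i}\to G$, consider
$$h\otimes a_1\otimes\dots\otimes a_i\mapsto h_*(\delta_n(a_1)\cup\dots\cup\delta_n(a_i)).$$
These maps are compatible as $n$ varies. By (\ref{point}) and Lemma \ref{group} (1), they factor through $\bigwedge^i\mc G$, as this can be checked on stalks. By adjunction they define
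$$\theta_i^G:G\langle-i\rangle\otimes\bigwedge^i\mc G\to R^i\ep_*G.$$
The same formula defines $\theta_1^G$, by the proof of (1). On the second summand we use $\theta_{i-1}^{\Q/\Z}$, followed by
$$G\otimes R^{i-1}\ep_*(\Q/\Z)\to G\otimes R^i\ep_*\Z\to R^i\ep_*G.$$
On $\bar t$, the sum of the two maps is the isomorphism of Lemma \ref{group} for $A=G(\bar k)$. Hence it is an isomorphism of sheaves.
\end{proof}

\subsection{The case of smooth group schemes and of $\Gml$}
For a prime $l$, let $\iota_l:X\otimes\F_l\to X$ be the closed immersion. On $X_{\et}$ put
$$\Delta_G:=\bigoplus_l\iota_{l*}\iota_l^{-1}\Big(\varinjlim_a\mc Hom(\mu_{l^a},G)\otimes M_X^{\mr{gp}}/\mc O_X^\times\Big).$$

\begin{thm}\label{ket}
Let $X$ be an fs log scheme.
\begin{enumerate}[(1)]
\item For every smooth group scheme $G$ there is a long exact sequence
$$\cdots\to H^i_{\ket}(X,G)\to H^i_{\kfl}(X,G)\to H^{i-1}_{\et}(X,\Delta_G)\to H^{i+1}_{\ket}(X,G)\to\cdots.$$
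\item We have $H^i_{\ket}(X,\Gml)\cong H^i_{\kfl}(X,\Gml)$ for all $i$. For $i\geq2$,
$$R^i\ep_*\Gml\cong R^i\ep_*\Gm\cong(\Q/\Z)\langle1-i\rangle\otimes\bigwedge^i\mc G.$$
\end{enumerate}
\end{thm}
\begin{proof}
Let $F$ be $G$ or $\Gml$. We compare the derived direct images of $F$ from the two Kummer sites to $X_{\et}$. They agree in degree $0$.

The sheaf $\Gml$ is an extension of the sheaf $\mc G$ of \'etale type by $\Gm$. So in both cases (\ref{stalk}) holds for $F$, and $F$ has no higher flat cohomology on $S_n^{(d)}$. The stalk at $t$ of the $i$-th direct image from the Kummer log \'etale site is $\varinjlim H^i(H_n(k),F(S_n))$, over $n$ prime to $p$ \cite[\S4]{nak}. It is thus the limit (\ref{stalk}) restricted to those $n$. For $p=0$ the two limits coincide, so in comparing them we assume $p>0$.

(1) Let $i\geq2$. By Corollary \ref{rigid} (1) and Theorem \ref{twisted}, the map on stalks is $H^i(I_t,G(k))\to H^i(I_t,G(\bar k))$. By (\ref{perf}), every point of $G(\bar k)$ comes from some $G_j(k)$. Multiplication on $G_k$ by a suitable power of $p$ factors through $G_j$. Hence $G(\bar k)/G(k)$ is $p$-primary torsion, and the map on stalks is bijective.

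For $i=1$, by Corollary \ref{rigid} (2), the map on stalks is the inclusion of the prime-to-$p$ part of $\varinjlim_n\Hom_k(\mu_n,G)\otimes L$. This part is the stalk of the kernel of the natural surjection $\mc H^1(G)|_{X_{\et}}\to\Delta_G$. So the cone of the comparison map is $\Delta_G[-1]$, which proves (1).

(2) We have $H^i_{\fl}(\mc S_n,\mc G)=H^i(H_n(k),\frac1nL)$, with trivial action. The two limits of these groups are $H^i(I_t,L\otimes\Z_{(p)})$ and $H^i(I_t,L\otimes\Q)$, and both vanish for $i>0$. So for either Kummer topology, the map from the $i$-th direct image of $\Gm$ to that of $\Gml$ is surjective for $i=1$ and bijective for $i\geq2$.

For $i=1$ this map is zero, because its source is generated by the images of the classes $\delta_n(a)$. Thus both first direct images of $\Gml$ vanish, as in Kato's logarithmic Hilbert 90 \cite[\S5]{kat}. For $i\geq2$, apply the proof of (1) and Theorem \ref{main} to $\Gm$.
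\end{proof}

\subsection{Special cases of the group and of the base}
\begin{thm}\label{special}
Let $G$ be a group scheme that is flat and locally of finite presentation over $X$.
\begin{enumerate}[(1)]
\item If the geometric fibers of $G$ have torsion component groups, then $R^i\ep_*G=G\langle-i\rangle\otimes\bigwedge^i\mc G$ for $i\geq2$. If moreover $X$ lies over $\Q$ or $\F_p$, then
$$R^i\ep_*G=\varinjlim_{n\text{ invertible on }X}G[n](-i)\otimes\bigwedge^i\mc G\qquad(i\geq2).$$
\item Let $T\in(\mr{fs}/X)$ have log structure of rank at most $r$ everywhere. On strict log schemes over $T$, the sheaf $R^i\ep_*G$ vanishes for $i>r+1$. Under the hypothesis on $G$ in (1), it vanishes for $i>r$. If the rank $r\geq1$ is attained, both bounds are optimal.
\item If a prime $p$ is locally nilpotent on $X$, then $R^i\ep_*F=0$ for $i\geq2$ and every admissible sheaf $F$ killed by a power of $p$.
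\end{enumerate}
\end{thm}
\begin{proof}
For $l\neq p$ the group $G^0(\bar k)$ is $l$-divisible. So $G(\bar k)\otimes\Q_l/\Z_l=\pi_0(G_{\bar k})\otimes\Q_l/\Z_l$, and (1) follows from Theorem \ref{main}. In (2), the sheaf $\bigwedge^j\mc G$ vanishes for $j>r$. At a point of rank $r\geq1$, the stalks of $R^{r+1}\ep_*\Z$ and $R^r\ep_*\Gm$ are nonzero by Theorem \ref{main}. Part (3) follows from Theorem \ref{twisted}, as $I_t$ has order prime to $p$.
\end{proof}

\section{Examples}\label{sec3}
\subsection{Dedekind schemes}
Let $X$ be a Dedekind scheme with the log structure defined by a finite set $\Sigma$ of closed points. Let $G$ be flat and of finite type. By Theorems \ref{main} and \ref{special} (2), the Leray spectral sequence has two rows. It gives the long exact sequence
\begin{multline*}
\cdots\to H^i_{\fl}(X,G)\to H^i_{\kfl}(X,G)\\
\xrightarrow{\alpha_i}\bigoplus_{x\in\Sigma}H^{i-1}_{\et}\big(x,\varinjlim_n\mc Hom(\mu_n,G_x)\big)\to H^{i+1}_{\fl}(X,G)\to\cdots.
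\end{multline*}
Its first terms appear in \cite[\S3]{zha2} for the three classes of groups treated there. Over global bases $\alpha_1$ is surjective for $\Gm$, and the end of \cite{zha2} leaves open whether this holds for other groups, even for tori.

\begin{prop}
Let $X=\mathbb P^1_{\F_q}$ and $\Sigma=\{\infty\}$, and let $G$ be the norm one torus of $\F_{q^2}/\F_q$. Then $\alpha_1$ is zero and its target is $\Z/2\Z$.
\end{prop}
\begin{proof}
Frobenius acts by $-1$ on $\varinjlim_n\Hom_{\bar\F_q}(\mu_n,G)=\Q/\Z$, which gives the target.

Put $X'=X\otimes\F_{q^2}$. There is an exact sequence
$$0\to\mr{Pic}(X')=\Z\to H^1_{\kfl}(X',\Gm)\to\Q/\Z.$$
Let $\mc O(-\frac1n\infty)$ be the $\Gm$-torsor of those sections of $\Gml$ whose $n$-th power is a local equation of $\infty$ up to a unit. These torsors define a map $\Q\to H^1_{\kfl}(X',\Gm)$, which is bijective by the exact sequence. They are defined over $X$, so Frobenius acts trivially on $H^1_{\kfl}(X',\Gm)$. It therefore acts by $-1$ on $H^1_{\kfl}(X',G)\cong\Q$, and has no nonzero invariants there. So every class in $H^1_{\kfl}(X,G)$ dies on the classical cover $X'$, and $\alpha_1=0$.
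\end{proof}

\subsection{A group scheme that is not flat}
Let $k$ be a field of characteristic $p>0$, and let $R=k[u,v]/(u,v)^2$, with maximal ideal $\mathfrak m$. Let $P\subset\mathbb N^2$ be the fs monoid generated by $a=(p,0)$, $b=(0,p)$ and $c=(1,1)$. Its defining relation is $a+b=pc$. Give $X=\Spec R$ the log structure with chart $a\mapsto u$, $b\mapsto v$, $c\mapsto0$. Consider the finite group scheme
$$G=\Spec R[x]/(x^p,vx)\subset\mathbb G_{\mr a}.$$

\begin{prop}\label{nonflat}
We have $\mc Hom(\mu_n,G)=0$ for all $n$, but $R^1\ep_*G\neq0$.
\end{prop}
\begin{proof}
The first claim holds because $\mc Hom(\mu_n,\mathbb G_{\mr a})=0$.

The scheme $E=\Spec R[x]/(x^p-u,vx)$, with the inverse image log structure, is a pseudo-torsor under $G$. Let $y$ and $z$ be the functions on $X_p$ given by $a/p$ and $b/p$. Then $y^p=u$ and $z^p=v$, and $yz=0$ is the image of $c$. So $vy=z^{p-1}(yz)=0$, and $y\in E(X_p)$. Hence $E$ is a Kummer log flat $G$-torsor.

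Suppose that $x\in E(R')$ for a faithfully flat $R$-algebra $R'$. By flatness, the annihilator of $v$ in $R'$ is $\mathfrak mR'$. So $x\in\mathfrak mR'$ and $u=x^p=0$ in $R'$, which is impossible. Thus $E$ is not trivialized by any classical flat cover, and it defines a nonzero section of $R^1\ep_*G$.
\end{proof}

\begin{thebibliography}{SGA4}
\bibitem[Ach]{ach} N. Achenjang, \emph{On Brauer groups of tame stacks}, arXiv:2410.06217.
\bibitem[AHR]{ahr} J. Alper, J. Hall and D. Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.
\bibitem[ABM]{abm} B. Antieau, B. Bhatt and A. Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma 9 (2021).
\bibitem[EGA]{ega} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV$_4$}, Publ. Math. IH\'ES 32 (1967).
\bibitem[Kat]{kat} K. Kato, \emph{Logarithmic structures of Fontaine-Illusie. II. Logarithmic flat topology}, Tokyo J. Math. 44 (2021), 125--155.
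\bibitem[KN]{k-n} K. Kato and C. Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\mathbb C$}, Kodai Math. J. 22 (1999), 161--186.
\bibitem[Mil]{mil} J. S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.
\bibitem[Nak]{nak} C. Nakayama, \emph{Logarithmic \'etale cohomology I}, Math. Ann. 308 (1997), 365--404.
\bibitem[SGA3]{sga3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.
\bibitem[SGA4]{sga4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas III}, Lecture Notes in Math. 305, Springer, 1973.
\bibitem[Sta]{stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[TV]{t-v} M. Talpo and A. Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. Lond. Math. Soc. 116 (2018), 1187--1243.
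\bibitem[To\"e]{toe} B. To\"en, \emph{Descente fid\`element plate pour les $n$-champs d'Artin}, Compos. Math. 147 (2011), 1382--1412; arXiv:0911.3554.
\bibitem[Zha1]{zha1} H. Zhao, \emph{Comparison of Kummer logarithmic topologies with classical topologies}, arXiv:1909.01042.
\bibitem[Zha2]{zha2} H. Zhao, \emph{Comparison of Kummer logarithmic topologies with classical topologies II}, arXiv:2108.03540.
\bibitem[Zha3]{zha3} H. Zhao, \emph{The higher direct images of locally constant group schemes from the Kummer log flat topology to the classical flat topology}.
\end{thebibliography}

\end{document}
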